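\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A direct proof of B\"ogli's inequality]
{A direct proof of B\"ogli's Lieb--Thirring inequality for complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of B\"ogli's weighted Lieb--Thirring inequality for
Schr\"odinger operators with complex potentials, in its full range and with an
explicit constant. The proof uses only Schur triangularisation, Plancherel's
theorem and Bessel's inequality. It uses neither the self-adjoint
Lieb--Thirring inequality nor the sector bound of Frank, Laptev, Lieb and
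Seiringer; in the same range of exponents, both come out as corollaries. We also
give a short proof of B\"ogli's two sharpness theorems in dimension one.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\in L^p(\R^d)$ be complex-valued, with $p\ge1$ and $p>d/2$. As usual,
$H=-\Delta+V$ is the $m$-sectorial operator in $L^2(\R^d)$ defined by its
quadratic form on $H^1(\R^d)$. Thus every $u$ in the domain of $H$ lies in
$H^1(\R^d)$, has $\int|V||u|^2<\infty$, and satisfies
\[
 \langle Hu,u\rangle=\|\nabla u\|_2^2+\int_{\R^d}V|u|^2\,dx .
\]
The spectrum of $H$ in $\C\setminus[0,\infty)$ consists of isolated eigenvalues
of finite algebraic multiplicity. All sums over $\lambda$ run over these
eigenvalues, repeated according to algebraic multiplicity. Write
\[
 \delta(\lambda)=\dist(\lambda,[0,\infty)),\qquad
 S_f(V)=\sum_\lambda\frac{\delta(\lambda)^p}{|\lambda|^{d/2}}\,
 f\Big(\log\frac{|\lambda|}{\delta(\lambda)}\Big),
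\]
and let $\kappa_d$ be $(2\pi)^{-d}$ times the volume of the unit ball of $\R^d$.
The following is the main theorem of B\"ogli \cite{B}, with the constant made
explicit.

\begin{theorem}\label{main}
Let $d\ge1$ and $p\ge q:=1+d/2$. Let $f:[0,\infty)\to[0,\infty)$ be
non-increasing and integrable. Then, for every complex-valued $V\in L^p(\R^d)$,
\begin{equation}\label{eq:main}
 S_f(V)\le 2\cdot6^p\,\kappa_d
 \Big(\frac{f(0)}q+\int_0^\infty f(s)\,ds\Big)\|V\|_p^p .
\end{equation}
\end{theorem}

In \cite{B} the function $f$ is also assumed continuous and positive; we do not
need this.

\subsection*{Previous results}
For real $V$, Theorem~\ref{main} reduces to the inequality of Lieb and Thirring
\cite{LT}. For complex $V$ and $p\ge q$, Frank, Laptev, Lieb and Seiringer
\cite{FLLS} proved the sector bound
\begin{equation}\label{eq:FLLS}
 \sum_{|\im\lambda|\ge t\re\lambda}|\lambda|^{p-d/2}
 \le C_{d,p}\Big(1+\frac2t\Big)^p\|V\|_p^p,\qquad t>0 .
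\end{equation}
From it, Demuth, Hansmann and Katriel \cite{DHK} deduced the case
$f(s)=e^{-\tau s}$, $0<\tau<1$, and B\"ogli \cite{B} deduced the general case.
No bound $S_f(V)\le C\|V\|_p^p$ holds for $f\equiv1$; see \cite{BS} for $d=1$
and \cite{BPS} for $d\ge2$. In fact integrability of $f$ is necessary, by
\cite{B} for $d=1$ and by B\"ogli and Petpradittha \cite{BP} for $d\ge2$. The
latter paper also records that the constant can be taken of the form
$C_{d,p}(f(0)+\int f)$.

To our knowledge, the simplest existing proof of Theorem~\ref{main} is the one
in \cite{B}. Together with the results it cites, it has five stages:
\begin{enumerate}
\item the self-adjoint Lieb--Thirring inequality, for which Rumin \cite{R} gave
a short proof;
\item a variational comparison, by means of antisymmetric tensor products, of
eigenvalue sums of $H$ with those of the operators $-\Delta+\re V+\alpha\im V$,
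$\alpha\in\R$ (\cite{FLLS}; see \cite{BO} for an abstract version);
\item the Aizenman--Lieb argument \cite{AL}, which extends the comparison to
higher powers and leads to \eqref{eq:FLLS};
\item an inductive construction of an integrable majorant of $f$ whose
logarithmic derivative is bounded below \cite{B};
\item a weighted average of \eqref{eq:FLLS} over $t$, with a separate argument
for the left half-plane \cite{DHK,B}.
\end{enumerate}

\subsection*{What is new}
Our contribution is the proof. It is about as long as Rumin's proof of
stage~(1) alone, and it dispenses with stages (2)--(5). No eigenvalue estimate
is quoted, and there is no auxiliary Schr\"odinger operator, variational
principle, decomposition of the spectrum or regularisation of $f$.

The new step is \eqref{eq:key} below. It bounds each $|\lambda|$ by an integral
of the low-frequency part of the corresponding Schur vector. Because this holds
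for each eigenvalue separately, we can give each its own weight and then sum by
Bessel's inequality. We do not optimise the constant, and we make no claim of
an upper bound for $p<q$.

Two ideas are borrowed. The combination of \eqref{eq:P} and \eqref{eq:B} below
is Rumin's \cite{R}; see also the exposition in \cite{N}. Schur vectors are used
in \cite{FLLS}, and Hansmann \cite{H}, following Bouldin, uses them to bound the
distance from an eigenvalue to the unperturbed numerical range.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}.
Sections~\ref{sec:rem} and~\ref{sec:sharp} are complements.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $u\in L^2(\R^d)$, with unitary Fourier transform $\hat u$, and for $E>0$, put
\[
 P_Eu(x)=(2\pi)^{-d/2}\int_{|\xi|^2<E}e^{ix\cdot\xi}\,\hat u(\xi)\,d\xi .
\]
If $u\in H^1(\R^d)$, Plancherel's theorem gives
\begin{equation}\label{eq:P}
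 \int_0^\infty\|u-P_Eu\|_2^2\,dE
 =\int_0^\infty\!\!\int_{|\xi|^2\ge E}|\hat u(\xi)|^2\,d\xi\,dE
 =\|\nabla u\|_2^2 .
\end{equation}
The number $P_Eu(x)$ is the inner product of $\hat u$ with the function
$(2\pi)^{-d/2}e^{-ix\cdot\xi}\one_{\{|\xi|^2<E\}}$, whose squared norm is
$\kappa_dE^{d/2}$. So for orthonormal $u_1,\dots,u_N$, Bessel's inequality gives
\begin{equation}\label{eq:B}
 \sum_{j=1}^N|P_Eu_j(x)|^2\le\kappa_dE^{d/2}.
\end{equation}

\subsection*{Step 1: Schur vectors}
Take finitely many distinct eigenvalues of $H$ in $\C\setminus[0,\infty)$. The
sum of their generalised eigenspaces is a finite-dimensional invariant subspace
of the domain of $H$. By Schur's theorem it has an orthonormal basis
$u_1,\dots,u_N$ in which $H$ is triangular. The diagonal entries
\begin{equation}\label{eq:S}
 \lambda_j=\langle Hu_j,u_j\rangle=\|\nabla u_j\|_2^2+\int V|u_j|^2\,dx
\end{equation}
are the chosen eigenvalues, repeated according to algebraic multiplicity. The
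terms of $S_f(V)$ are non-negative, so it suffices to bound their sum over
$\lambda_1,\dots,\lambda_N$. Put
\[
 \delta_j=\delta(\lambda_j),\qquad r_j=|\lambda_j|/\delta_j\ge1,\qquad W=6|V|.
\]

\subsection*{Step 2: one eigenvalue}
Let $v_j=\int|V||u_j|^2$. By \eqref{eq:S}, $\lambda_j$ lies within distance
$v_j$ of the point $\|\nabla u_j\|_2^2$ of $[0,\infty)$. Hence $\delta_j\le v_j$
and
\begin{equation}\label{eq:triangle}
 |\lambda_j|\le r_jv_j,\qquad
 \|\nabla u_j\|_2^2\le|\lambda_j|+v_j\le2r_jv_j .
\end{equation}
Consider the set
\[
 \Omega_j=\{(x,E):\ W(x)>\delta_j,\ \ 0<E<r_jW(x)\}.
\]
Using $\|u_j\|_2=1$ and then \eqref{eq:triangle}, we get
\[
 \iint_{\Omega_j}|u_j(x)|^2\,dE\,dx
 =r_j\int_{\{W>\delta_j\}}W|u_j|^2\,dx
 \ge6r_jv_j-|\lambda_j|
 \ge|\lambda_j|+2\|\nabla u_j\|_2^2 .
\]
On the other hand, $|u_j|^2\le2|P_Eu_j|^2+2|u_j-P_Eu_j|^2$ and \eqref{eq:P} give
\[
 \iint_{\Omega_j}|u_j(x)|^2\,dE\,dx
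 \le2\iint_{\Omega_j}|P_Eu_j(x)|^2\,dE\,dx+2\|\nabla u_j\|_2^2 .
\]
The gradient terms cancel, leaving
\begin{equation}\label{eq:key}
 |\lambda_j|\le2\iint_{\Omega_j}|P_Eu_j(x)|^2\,dE\,dx .
\end{equation}

\subsection*{Step 3: summation}
Let $g(r)=r^{-q}f(\log r)$ for $r\ge1$ and $g(r)=f(0)$ for $0<r<1$. Then $g$ is
non-increasing, and the term of $S_f(V)$ belonging to $\lambda_j$ equals
$|\lambda_j|\,\delta_j^{p-q}g(r_j)$. On $\Omega_j$ we have $\delta_j<W(x)$ and
$r_j>E/W(x)$. Since $p\ge q$, it follows that
\[
 \delta_j^{p-q}g(r_j)\le W(x)^{p-q}\,g\big(E/W(x)\big)\qquad\text{on }\Omega_j .
\]
The right side does not depend on $j$. Multiply \eqref{eq:key} by
$\delta_j^{p-q}g(r_j)$, sum over $j$, apply \eqref{eq:B}, and substitute
$E=rW(x)$:
\begin{align}
 \sum_{j=1}^N|\lambda_j|\,\delta_j^{p-q}g(r_j)
 &\le2\int_{\{W>0\}}\int_0^\infty W^{p-q}\,g(E/W)
      \sum_{j=1}^N|P_Eu_j(x)|^2\,dE\,dx\notag\\
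 &\le2\kappa_d\int_{\{W>0\}}W^{p-q}\int_0^\infty g(E/W)\,E^{q-1}\,dE\,dx\notag\\
 &=2\cdot6^p\,\kappa_d\,\|V\|_p^p\int_0^\infty g(r)\,r^{q-1}\,dr .\label{eq:g}
\end{align}
The last integral equals
$f(0)/q+\int_1^\infty f(\log r)\,dr/r=f(0)/q+\int_0^\infty f(s)\,ds$.
This proves \eqref{eq:main}. \qed

\section{Relation to the sector bound}\label{sec:rem}

The derivation of \eqref{eq:g} is valid for every non-increasing
$g:(0,\infty)\to[0,\infty)$. Take $g=\one_{(0,T]}$ with $T\ge1$, and use that
$\delta_j\ge|\lambda_j|/T$ when $r_j\le T$. This gives
\[
 \sum_{|\lambda|\le T\delta(\lambda)}|\lambda|^{p-d/2}
 \le\frac{2\kappa_d}{q}\,(6T)^p\,\|V\|_p^p,\qquad p\ge q .
\]
For $T=1$ and real $V$ this is the Lieb--Thirring inequality. If
$|\im\lambda|\ge t\re\lambda$, then $|\lambda|\le(1+1/t)\delta(\lambda)$, so
$T=1+1/t$ gives \eqref{eq:FLLS}. Thus the two estimates on which the earlier
proof rests follow from ours, up to the values of the constants.

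Conversely, if \eqref{eq:FLLS} is taken for granted, then stages (4) and (5) can
be shortened. For $n=0,1,2,\dots$, apply \eqref{eq:FLLS} with $t=e^{-n-1}$. It
shows that the eigenvalues with $e^n\le|\lambda|/\delta(\lambda)<e^{n+1}$
contribute at most $(3e)^pC_{d,p}f(n)\|V\|_p^p$ to $S_f(V)$, and
$\sum_nf(n)\le f(0)+\int_0^\infty f$. That shortcut still depends on stages
(1)--(3), whereas Section~\ref{sec:proof} does not.

\section{Sharpness in dimension one}\label{sec:sharp}

The following statement contains the other two theorems of \cite{B}.

\begin{theorem}\label{sharp}
Let $d=1$ and $p\ge1$, and take suprema over $0\ne V\in L^p(\R)$.
\begin{enumerate}
\item[(a)] If $f:[0,\infty)\to[0,\infty)$ is non-increasing and
$\int_0^\infty f=\infty$, then $\sup_V\|V\|_p^{-p}S_f(V)=\infty$.
\item[(b)] There is $c_p>0$ such that, for $0<t\le1/72$,
\[
 \sup_V\ \|V\|_p^{-p}\sum_{|\im\lambda|\ge t\re\lambda}|\lambda|^{p-1/2}
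 \ge c_p\,t^{-p}.
\]
\end{enumerate}
\end{theorem}

As in \cite{BS,B}, we use an imaginary square barrier, here scaled as
$V_L=4i\,\one_{[-L,L]}$. A fixed-point argument replaces the uniform eigenvalue
asymptotics of those papers.

\begin{lemma}\label{barrier}
Fix $M>3$ and let $A_L=[3,M]\cap\frac\pi L(\Z+\frac14)$. For all large $L$, the
operator $-d^2/dx^2+V_L$ has pairwise distinct eigenvalues $\lambda_a$,
$a\in A_L$, with
\[
 \im\lambda_a\ge2,\qquad a/2\le|\lambda_a|^{1/2}\le2a .
\]
\end{lemma}

\begin{proof}
On the rectangle $Q=\{2\le\re z\le M+1,\ 0\le\im z\le1\}$ we have $|1/z|\le1/2$
and $\re(1/z)>0$. Let $w(z)=1/z-L^{-1}\log z$, with the principal logarithm. By
compactness, $|w|\le1$ and $\re w\ge0$ on $Q$ for all large $L$. For $a\in A_L$
the map $z\mapsto a+iw(z)$ then sends $Q$ into itself. By Brouwer's fixed-point
theorem there is $z\in Q$ with
\begin{equation}\label{eq:fix}
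 z=a+iw(z).
\end{equation}
Put $k=z+i/z$ and $\mu=z-i/z$. Then $k^2=\mu^2+4i$ and
$\im k=\im z+\re(1/z)>0$. Equation \eqref{eq:fix} says that
$\mu=a-iL^{-1}\log z$. Since $e^{2iaL}=i$, we obtain
\[
 e^{2i\mu L}=iz^2=\frac{\mu+k}{\mu-k},
 \qquad\text{that is,}\qquad -\mu\sin\mu L=ik\cos\mu L .
\]
Hence the function equal to $\cos\mu x$ for $|x|\le L$ and to
$\cos(\mu L)\,e^{ik(|x|-L)}$ for $|x|>L$ is $C^1$, and it is an
$L^2$-eigenfunction with eigenvalue $\lambda_a:=k^2=z^2+2i-z^{-2}$.

We have $\im\lambda_a=2+(1+|z|^{-4})\im(z^2)\ge2$. Also
$|k-a|\le|w(z)|+|1/z|\le3/2\le a/2$, which gives the bounds on
$|\lambda_a|^{1/2}=|k|$.

Finally, $\lambda_a$ determines $k$, because $\im k>0$. In turn $k$ determines
$z$, because the roots of $z^2-kz+i=0$ have product $i$, so at most one lies in
$Q$. And $z$ determines $a$ by \eqref{eq:fix}. So the $\lambda_a$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
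We have $\|V_L\|_p^p=2L\cdot4^p$. The points of $A_L$ have spacing $\pi/L$, so
$L^{-1}\sum_{a\in A_L}\phi(a)\to\pi^{-1}\int_3^M\phi(a)\,da$ as $L\to\infty$,
for every monotone function $\phi$ on $[3,M]$.

(a) By Lemma~\ref{barrier}, $\delta(\lambda_a)\ge2$ and
$|\lambda_a|/\delta(\lambda_a)\le2a^2$. Therefore
\[
 \frac{S_f(V_L)}{\|V_L\|_p^p}
 \ge\frac1{2L\cdot4^p}\sum_{a\in A_L}\frac{2^p}{2a}\,f\big(\log(2a^2)\big)
 \ \xrightarrow[L\to\infty]{}\
 \frac{2^{-p}}{8\pi}\int_{\log18}^{\log(2M^2)}f(s)\,ds .
\]
Now let $M\to\infty$.

(b) Take $M=(2t)^{-1/2}\ge6$. Then $\im\lambda_a\ge2=4tM^2\ge t|\lambda_a|$, so
every $\lambda_a$ occurs in the sum. Letting $L\to\infty$, we see that the
supremum is at least
\[
 \frac1{2\pi\cdot4^p}\int_{M/2}^M(a/2)^{2p-1}\,da=c_p\,t^{-p}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and E.~H.~Lieb,
\emph{On semi-classical bounds for eigenvalues of Schr\"odinger operators},
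Phys. Lett. A \textbf{66} (1978), 427--429.

\bibitem{B} S.~B\"ogli,
\emph{Improved Lieb--Thirring type inequalities for non-selfadjoint
Schr\"odinger operators}, arXiv:2111.03938 (2021).

\bibitem{BP} S.~B\"ogli and S.~Petpradittha,
\emph{Optimal Lieb--Thirring type inequalities for Schr\"odinger and Jacobi
operators with complex potentials}, arXiv:2510.02288 (2025).

\bibitem{BPS} S.~B\"ogli, S.~Petpradittha and F.~\v{S}tampach,
\emph{On Lieb--Thirring inequalities for multidimensional Schr\"odinger
operators with complex potentials}, arXiv:2510.02192 (2025).

\bibitem{BS} S.~B\"ogli and F.~\v{S}tampach,
\emph{On Lieb--Thirring inequalities for one-dimensional non-self-adjoint Jacobi
and Schr\"odinger operators}, J. Spectr. Theory \textbf{11} (2021), 1391--1413.

\bibitem{BO} V.~Bruneau and E.~M.~Ouhabaz,
\emph{Lieb--Thirring estimates for non self-adjoint Schr\"odinger operators},
arXiv:0806.1393 (2008).

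\bibitem{DHK} M.~Demuth, M.~Hansmann and G.~Katriel,
\emph{On the discrete spectrum of non-selfadjoint operators},
J. Funct. Anal. \textbf{257} (2009), 2742--2759.

\bibitem{FLLS} R.~L.~Frank, A.~Laptev, E.~H.~Lieb and R.~Seiringer,
\emph{Lieb--Thirring inequalities for Schr\"odinger operators with
complex-valued potentials}, Lett. Math. Phys. \textbf{77} (2006), 309--316.

\bibitem{H} M.~Hansmann,
\emph{An eigenvalue estimate and its application to non-selfadjoint Jacobi and
Schr\"odinger operators}, Lett. Math. Phys. \textbf{98} (2011), 79--95.

\bibitem{LT} E.~H.~Lieb and W.~Thirring,
\emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger
Hamiltonian and their relation to Sobolev inequalities}, in: Studies in
Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{N} P.~T.~Nam,
\emph{Direct methods to Lieb--Thirring kinetic inequalities},
arXiv:2012.12045 (2020).

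\bibitem{R} M.~Rumin,
\emph{Balanced distribution-energy inequalities and related entropy bounds},
Duke Math. J. \textbf{160} (2011), 567--597.

\end{thebibliography}

\end{document}
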